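\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Mixed sparsity and double-distance rigidity]{A short proof of the mixed sparsity theorems for double-distance frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single elementary proof is given of the Nixon--Power characterisations of minimal rigidity for (i) frameworks on the cylinder with Euclidean and geodesic bars, (ii) planar frameworks with Euclidean and $\ell_q$ bars, and (iii) direction-length frameworks in the $\ell_q$ plane. It consists of one counting lemma and one geometric lemma about a vertex of degree $3$, and it assumes no earlier rigidity theorem. The hypothesis of complete regularity is weakened to regularity.
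\end{abstract}

\maketitle

\section{Introduction}

A double-distance framework $(G,p)$ consists of a graph $G=(V,E)$ with blue and red edges and a placement $p$ of its vertices, where the colour of an edge determines which of two measurements it holds fixed. For Euclidean distance alone, generic rigidity in the plane is described by the counting condition of Pollaczek-Geiringer \cite{pol} and Laman \cite{laman}. Nixon and Power \cite[Theorems 3.2, 4.5 and 5.3]{NP} found the corresponding conditions for (i) Euclidean and geodesic distances on the cylinder, (ii) Euclidean and $\ell_q$ distances in the plane, and (iii) directions and $\ell_q$ distances in the plane. Their results build on work of Whiteley \cite{Whi} and of Nixon, Owen and Power \cite{NOP1,NOP2} for surfaces, of Kitson and Power \cite{KP} for $\ell_q$ norms, and of Servatius and Whiteley \cite{SW} for direction constraints. (The sphere also appears in \cite{NP}. There the two distances determine one another, so the problem is a known single-distance one, and we do not revisit it.)

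The proofs in \cite{NP} are inductive, and the colours allowed in a 1-extension (Henneberg 2 move) are restricted to suit the geometric arguments. Further moves are then needed. On the cylinder these are vertex splitting and graph extension, with $K_4$ as an additional base graph, and several geometric steps rest on \cite{NOP1,NOP2}. In the plane there is a $K_4$ substitution move, and five colour cases of 1-extension arise in each of the two contexts.

We show that almost no restriction on colours is needed. Fix an infinitesimal flex of $G-v$, where $v$ has degree $3$, and let the position $x$ of $v$ vary. If the constraints of $G$ are always dependent then the flex extends to $v$, which gives a velocity field $U(x)$. Inspecting $U$ near one neighbour of $v$, and on the cylinder also near the opposite point, shows that \emph{all the neighbours have the same velocity}. The flex then respects every edge between them, whatever its colour. The only exception is a vertex with three blue edges in the plane, where the flex still respects the blue edges. The three theorems follow together, with no further moves and no rank calculation for $K_4$.

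Several ingredients have precedents. The induction and the counting are in the manner of Laman, and coloured versions occur in \cite{SW} and \cite[Lemma 4.1]{NP}; our Lemma \ref{l:reduction} is an easier variant of the latter. The use of unrestricted 1-extensions on the cylinder is suggested in \cite[Remark 3.10]{NP}, where it is expected to need additional case analysis. Moving the new joint towards a neighbour is the method of \cite[Lemma 4.2]{NOP2} and \cite[Lemma 4.3]{NP}, and Heaton and Winter \cite{HW} have recently treated the new joint as a variable in an algebraic proof for Euclidean 1-extensions. Our contribution is the use of the derivative of $U$, and of its value at the opposite point, to obtain equal velocities.

Section \ref{s:frameworks} sets up the three contexts and states the theorem. Sections \ref{s:graphs} and \ref{s:extensions} contain the combinatorial and geometric halves of the proof, and Section \ref{s:closing} comments on the hypotheses and on special cases.

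\section{Double-distance frameworks}\label{s:frameworks}

\subsection{Three contexts}
Let $X$ be the plane $\bR^2$ or the unit cylinder $(\bR/2\pi\bZ)\times\bR$. In both cases velocities are vectors in $\bR^2$. We write the difference of two points as $(s,t)$, with $|s|\leq\pi$ on the cylinder. Fix $1<q<\infty$, $q\neq2$, and put $\phi(s)=\sgn(s)|s|^{q-1}$. The table gives the blue and red separations $d_b,d_r$ of \cite{NP}, together with vectors $g_b,g_r$ parallel to their gradients.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cc|cc}
 & d_b & d_r & g_b & g_r\\ \hline
\text{(i) cylinder} & \sqrt{2-2\cos s+t^2} & \sqrt{s^2+t^2} & (\sin s,t) & (s,t)\\
\text{(ii) plane} & \sqrt{s^2+t^2} & \|(s,t)\|_q & (s,t) & (\phi(s),\phi(t))\\
\text{(iii) plane} & t^2/s^2 & \|(s,t)\|_q & (-t,s) & (\phi(s),\phi(t))
\end{array}
\]
On the cylinder $g_r$ is left undefined when $|s|=\pi$.

A \emph{bi-coloured graph} is a finite multigraph with blue and red edges, having no loops and no parallel edges of the same colour. (A loop constrains nothing and violates the counts below, so excluding loops loses nothing.) In a \emph{framework} $(G,p)$ the map $p:V\to X$ is required to place the ends of each edge at distinct points where the relevant separation is differentiable. The \emph{rigidity map} $f_G$ lists the separations of the edges, and the \emph{infinitesimal flexes} are the vectors $u:V\to\bR^2$ in $\ker Df_G(p)$.

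The framework is \emph{infinitesimally rigid} if its only infinitesimal flexes are the translations, that is, the constant vectors $u$. It is \emph{minimally} so if, in addition, deleting any edge destroys this property. Thus minimal infinitesimal rigidity is equivalent to
\begin{equation}\label{e:rank}
\rank Df_G(p)=|E|=2|V|-2.
\end{equation}
The framework is \emph{regular} if $p$ maximises $\rank Df_G(p)$, and \emph{completely regular} if $(H,p)$ is a regular framework for every bi-coloured graph $H$ on $V$. In \cite{NP} the trivial flexes are defined to be those of the complete bi-coloured graph. For completely regular $p$ these are exactly the translations, since each pair of parallel edges has rank $2$, by \eqref{e:det} below.

\subsection{Sparsity and the main theorem}
For a graph $A$ put $\delta(A)=2|V(A)|-|E(A)|$. A bi-coloured graph $G$ is \emph{$(2,2)$-sparse} if $\delta(A)\geq2$ for every nonempty subgraph $A$, and \emph{$(2,2)$-tight} if also $\delta(G)=2$. It is \emph{$(2,3)$-limited} if $\delta(A)\geq3$ for every blue subgraph $A$ with at least two vertices. Here a subgraph is \emph{blue} if it has no red edge.

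\begin{thm}\label{t:main}
A regular framework $(G,p)$ in context \textup{(i)} is minimally infinitesimally rigid if and only if $G$ is $(2,2)$-tight. A regular framework $(G,p)$ in context \textup{(ii)} or \textup{(iii)} is minimally infinitesimally rigid if and only if $G$ is $(2,2)$-tight and $(2,3)$-limited.
\end{thm}

For completely regular frameworks these are the three theorems of Nixon and Power. From now on one of the contexts is fixed.

\subsection{General placements}
Let $R(G,p)$ be the matrix whose row for an edge $vw$ of colour $c$ is the functional
\[
u\mapsto g_c(p_v-p_w)\cdot(u_v-u_w).
\]
We use this matrix for every $p\in X^V$ at which its entries are defined, and we call $G$ \emph{independent} if its rows are linearly independent for some $p$. The set of such $p$ is open. A placement $p$ is \emph{general} if the following hold.
\begin{enumerate}
\item[(G1)] For distinct vertices $v,w$ the difference $p_v-p_w=(s,t)$ satisfies $st\neq0$, $|s|\neq|t|$ and $|s|\neq\pi$.
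\item[(G2)] For distinct vertices $v,w,z$ and any colours $c,c'$, the vectors $g_c(x-p_w)$ and $g_{c'}(x-p_z)$ are linearly independent at $x=p_v$ and, on the cylinder, also at $x=p_v+(\pi,0)$.
\end{enumerate}
The general placements form a dense open set. Indeed, for fixed $s\neq0,\pm\pi$, different values of $t$ give nonparallel vectors $g_{c'}(s,t)$. So, given (G1), each of the finitely many open conditions in (G2) fails for at most one value of the second coordinate of $p_z$.

At a general placement $R(G,p)$ and $Df_G(p)$ agree up to nonzero row factors. Also, (G1) ensures that $\det(g_b,g_r)$, which in the three contexts is
\begin{equation}\label{e:det}
t(\sin s-s),\qquad st(|t|^{q-2}-|s|^{q-2}),\qquad -|s|^q-|t|^q,
\end{equation}
is nonzero. Hence any two edges at a vertex $v$, parallel or not, give linearly independent vectors in the columns of $v$.

\section{Reductions of mixed sparsity graphs}\label{s:graphs}

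Call a bi-coloured graph \emph{sparse} if it is $(2,2)$-sparse and, in the planar contexts, $(2,3)$-limited. Call a vertex of degree $3$ \emph{exceptional} if the context is planar and its three edges are blue. A \emph{reduction} of $G$ at a vertex $v$ of degree $3$ is a graph $G-v+e$, where $e\notin E$ is a coloured edge joining two distinct neighbours of $v$, and $e$ is blue if $v$ is exceptional.

\begin{lem}\label{l:reduction}
A sparse graph $G$ has a sparse reduction at each vertex $v$ of degree $3$.
\end{lem}

\begin{proof}
Let $H=G-v$ and let $N$ be the set of the two or three neighbours of $v$. Call a subgraph $A$ of $H$ \emph{tight} if $\delta(A)=2$, and \emph{critical} if it is tight or is blue with $\delta(A)=3$. An absent red edge can be added to $H$, keeping it sparse, if no tight subgraph contains both its ends. A blue edge is absent and can be added if no critical subgraph contains both its ends.

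No tight subgraph contains $N$, since restoring $v$ and its edges would lower $\delta$ to $1$. The identity
\[
\delta(A\cup B)+\delta(A\cap B)=\delta(A)+\delta(B)
\]
shows that two tight subgraphs with a common vertex have a tight union. Hence some pair $y,z\in N$ lies in no tight subgraph. If the red edge $yz$ is absent, add it. If it is present then no critical subgraph contains $y$ and $z$, since a blue one together with this red edge would be tight, and we add the blue edge $yz$. This proves the lemma unless $v$ is exceptional.

Let $v$ be exceptional, with $N=\{v_1,v_2,v_3\}$. Restoring $v$ shows that every blue subgraph of $H$ containing $N$ has $\delta\geq4$, so no critical subgraph contains $N$. If no blue edge can be added, then for each $i$ there is a critical subgraph $A_i$ containing $N\setminus\{v_i\}$, and $v_i\notin A_i$. At most one $A_i$ is tight, so we may assume that $A_1,A_2$ are blue with $\delta=3$. Their union $B$ is blue and contains $N$, so $\delta(A_1\cap A_2)=6-\delta(B)\leq2$. Therefore $A_1\cap A_2$ is the single vertex $v_3$, and $\delta(B)=4$. Now $A_3\cap B$ is the disjoint union of the nonempty graphs $A_3\cap A_1$ and $A_3\cap A_2$. Thus $\delta(A_3\cap B)\geq4$ and $\delta(A_3\cup B)\leq\delta(A_3)$. So $A_3\cup B$ is critical and contains $N$, a contradiction.
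\end{proof}

\section{1-extensions and minimal rigidity}\label{s:extensions}

\subsection{The velocity field of a degree 3 vertex}

\begin{lem}\label{l:extension}
If a bi-coloured graph $G$ has an independent reduction $G-v+e$, then $G$ is independent.
\end{lem}

\begin{proof}
Let $H=G-v$ and choose a general placement $p$ for which $R(H+e,p)$ has independent rows. Then some $u\in\ker R(H,p)$ is not annihilated by the row of $e$. In particular $u$ takes different values at the ends of $e$. Suppose, for a contradiction, that $G$ is not independent.

Let the edges at $v$ be $vv_i$, of colour $c_i$, for $i=1,2,3$, in any order for which $v_1\notin\{v_2,v_3\}$. Write $p_i,u_i$ for the position and velocity of $v_i$, and put $g_i(x)=g_{c_i}(x-p_i)$. The set $\Omega$ of points $x\in X$ at which $g_2(x),g_3(x)$ are defined and linearly independent is open and contains $p_1$. The equations
\begin{equation}\label{e:two}
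g_j(x)\cdot(U(x)-u_j)=0,\qquad j=2,3,
\end{equation}
define a continuous field $U:\Omega\to\bR^2$. Place $v$ at any $x\in\Omega$ where $g_1(x)$ is defined. The rows for $H$, $vv_2$ and $vv_3$ are independent, as the columns of $v$ show, so the row for $vv_1$ is a linear combination of them. Since they annihilate $(u,U(x))$, we obtain
\begin{equation}\label{e:third}
g_1(x)\cdot(U(x)-u_1)=0.
\end{equation}

At $x=p_1+(\epsilon,0)$ and $x=p_1+(0,\epsilon)$, for small $\epsilon>0$, the vectors $g_1(x)$ are nonzero multiples of the two standard basis vectors. Cancelling these factors in \eqref{e:third} and letting $\epsilon\to0$ gives $U(p_1)=u_1$. By \eqref{e:two},
\begin{equation}\label{e:first}
g_j(p_1)\cdot(u_1-u_j)=0,\qquad j=2,3.
\end{equation}
If $v$ is exceptional, choose the order so that $e=v_1v_2$. Then \eqref{e:first} says that the row of $e$ annihilates $u$, a contradiction. If $v_2=v_3$ then $U$ is constantly $u_2$, so $u_1=u_2$, again a contradiction. We may therefore assume that $v$ is not exceptional and has three distinct neighbours, and it suffices to prove that $u_1=u_j$ for $j=2,3$.
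\medskip

\emph{The plane.} Choose the order so that $c_1$ is red. By (G1) the maps $g_2,g_3$, and hence $U$, are smooth near $p_1$. Let $L=DU(p_1)$. Put $x=p_1+\epsilon y$ in \eqref{e:third}, divide by $\epsilon^q$ and let $\epsilon\downarrow0$. This gives
\[
g_r(y)\cdot Ly=0\qquad\text{for all } y\in\bR^2.
\]
The choices $y=(1,0),(0,1),(1,1)$ show that $L(s,t)=\lambda(-t,s)$ for some $\lambda$. The choice $y=(2,1)$ then gives $\lambda(2-2^{q-1})=0$, and so $L=0$, since $q\neq2$. Differentiating \eqref{e:two} at $p_1$ now yields
\[
Dg_j(p_1)^{T}(u_1-u_j)=0.
\]
The matrix $Dg_j(p_1)$ is the identity, a quarter turn, or $(q-1)\diag(|s|^{q-2},|t|^{q-2})$ with $st\neq0$. It is invertible, so $u_1=u_j$.
\medskip

\emph{The cylinder.} The opposite point $a=p_1+(\pi,0)$ lies in $\Omega$ by (G2), and we claim that $U(a)=u_1$. If $c_1$ is blue then $g_1(a+(s,t))=(-\sin s,t)$, and the argument used at $p_1$ applies. If $c_1$ is red, fix a small $t\neq0$ and let $x$ tend horizontally to $a+(0,t)$ from each side. By \eqref{e:third} the vector $U(a+(0,t))-u_1$ is orthogonal to both $(\pi,t)$ and $(-\pi,t)$, so it is zero. Letting $t\to0$ proves the claim.

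By \eqref{e:two} and \eqref{e:first}, $u_1-u_j$ is orthogonal to both $g_j(a)$ and $g_j(p_1)$. By (G1) these vectors have the same nonzero second coordinate and different first coordinates. They are linearly independent, so $u_1=u_j$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}
Suppose that \eqref{e:rank} holds. For each nonempty subgraph $A$ the rows of $Df_A(p)$ are independent, so $\delta(A)$ is the dimension of its space of infinitesimal flexes. Translations give $\delta(A)\geq2$. In the plane a blue subgraph with an edge also has a nonconstant flex, a rotation in context (ii) and a dilation in context (iii), so $\delta(A)\geq3$. The counts are therefore necessary.

For the converse we show, by induction on $|V|$, that \emph{every sparse graph $G$ is independent}. This is trivial for one vertex. Otherwise, since $|E|<2|V|$, there is a vertex $v$ of degree at most $3$. If its degree is $3$, apply Lemma \ref{l:reduction}, the induction hypothesis and Lemma \ref{l:extension}. If its degree is at most $2$, then by induction and density there is a general placement of $G$ at which the rows for $G-v$ are independent. The columns of $v$ show that no row dependence involves an edge at $v$, so $G$ is independent.

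Thus if $G$ is sparse and $|E|=2|V|-2$, then $Df_G$ has rank $|E|$ at some general placement. It has the same rank at every regular placement, which is \eqref{e:rank}.
\end{proof}

\section{Concluding remarks}\label{s:closing}

\emph{1. Continuous rigidity.} Near a regular placement $f_G$ is a $C^1$ map of constant rank. As in Asimow and Roth \cite{AR}, its level set is then locally a manifold of dimension $\dim\ker Df_G(p)$, and so it consists locally of the translates of $p$ exactly when $(G,p)$ is infinitesimally rigid. For completely regular frameworks this applies to each $G-e$ as well, so Theorem \ref{t:main} also characterises their minimal continuous rigidity.
\medskip

\emph{2. Regularity on the cylinder.} The weaker hypothesis matters in context (i). When $d_r$ is the length of a shortest geodesic, as here, no placement of six or more joints is completely regular. For in such a placement no two joints would differ in angle by $\pi$, and any one joint, together with some three of the others, would lie in an open half of the cylinder. The red $K_4$ on these four joints unrolls to a Euclidean framework, of rank at most $5$, whereas its maximal rank is $6$ by Theorem \ref{t:main}. Regular placements always exist, and the proof does not require them to be dense.
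\medskip

\emph{3. A single distance.} The monochrome cases of Theorem \ref{t:main} include the characterisations of \cite{NOP1} for one cylinder and of \cite{KP} for $1<q<\infty$. The original proofs use moves beyond those of Henneberg, because a degree $3$ vertex in a copy of $K_4$ has no reduction to a simple graph. Here such a vertex is reduced by inserting a parallel edge of the other colour, so the second distance also shortens the proofs of these results.

\begin{thebibliography}{99}

\bibitem{AR} L. Asimow and B. Roth, The rigidity of graphs, \emph{Trans. Amer. Math. Soc.} 245 (1978), 279--289.

\bibitem{HW} A. Heaton and M. Winter, An algebraic proof of 1-extension, arXiv:2610.31212 (2026).

\bibitem{KP} D. Kitson and S. C. Power, Infinitesimal rigidity for non-Euclidean bar-joint frameworks, \emph{Bull. Lond. Math. Soc.} 46 (2014), 685--697.

\bibitem{laman} G. Laman, On graphs and rigidity of plane skeletal structures, \emph{J. Engrg. Math.} 4 (1970), 331--340.

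\bibitem{NOP1} A. Nixon, J. C. Owen and S. C. Power, Rigidity of frameworks supported on surfaces, \emph{SIAM J. Discrete Math.} 26 (2012), 1733--1757.

\bibitem{NOP2} A. Nixon, J. C. Owen and S. C. Power, A characterization of generically rigid frameworks on surfaces of revolution, \emph{SIAM J. Discrete Math.} 28 (2014), 2008--2028.

\bibitem{NP} A. Nixon and S. C. Power, Double-distance frameworks and mixed sparsity graphs, arXiv:1709.06349 (2017).

\bibitem{pol} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, \emph{Z. Angew. Math. Mech.} 7 (1927), 58--72.

\bibitem{SW} B. Servatius and W. Whiteley, Constraining plane configurations in computer-aided design: combinatorics of directions and lengths, \emph{SIAM J. Discrete Math.} 12 (1999), 136--153.

\bibitem{Whi} W. Whiteley, The union of matroids and the rigidity of frameworks, \emph{SIAM J. Discrete Math.} 1 (1988), 237--255.

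\end{thebibliography}

\end{document}
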